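\documentclass[aps,pre,floatfix,twocolumn]{revtex4}

\usepackage{amsmath,amssymb}

\newcommand{\av}[1]{\left\langle{#1}\right\rangle}

\begin{document}

\title{Work and heat fluctuations of a Brownian particle dragged by an
anharmonic trap: Sharp harmonic bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider an overdamped Brownian particle in a trap of general shape, moved
along an arbitrary protocol in any number of dimensions. We prove that, at every
finite time and for every real value of its argument, the generating function of
the work lies between the Gaussian ones of two harmonic traps, whose stiffnesses
are the smallest and the largest curvature of the actual trap. Equality at a
single value of the argument forces the trap to be harmonic along the directions
of motion. Between its two singularities, the generating function of the heat
obeys the same bounds up to a factor that does not depend on the duration.
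\end{abstract}
\maketitle

Optical traps make it possible to record, one trajectory at a time, the energy
that a colloidal particle exchanges with an external agent and with the
surrounding fluid \cite{Wang02,Blickle06}. For a harmonic trap in uniform motion
the work is Gaussian \cite{Mazonka99} and the generating function of the heat is
known \cite{vanZon04}. Imparato \textit{et al.}\ \cite{Imparato07} obtained both
from the evolution equations of the probability distribution functions (PDFs),
and tested them on a dragged bead. The work in a harmonic trap remains Gaussian
for any protocol \cite{Speck05}. All these solutions rely on the linearity of
the force.

Apart from special solvable potentials \cite{Ryabov13}, what is known about the
PDFs in anharmonic traps is mostly asymptotic. The work becomes Gaussian under
slow driving \cite{Speck04}, and its far tails follow from an optimal path
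\cite{Engel09}. For uniform dragging and long times, Baiesi \textit{et al.}\
\cite{Baiesi06} argued that the extended fluctuation relation of
ref.~\cite{vanZon04} is general, and Nemoto \cite{Nemoto12} found by a
boundary-layer analysis that all steep traps share one scaled cumulant
generating function. At finite times there are bounds on averages, obtained from
optimal transport \cite{Aurell11} or from a lower bound on the curvature
\cite{Curvature26}, and there are error estimates for the Jarzynski estimator
\cite{Guo25}.

Here we show that the harmonic solution controls anharmonic traps at all times
and arbitrarily far from equilibrium. Among all traps whose curvature is at most
$K$ in modulus, the harmonic one has the largest mean work. Among all traps
whose curvature is at least $k$, it has the smallest. The same comparison holds
for the whole generating function, for every protocol and in every dimension. To
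our knowledge it is new even for the mean work in one dimension.

The two bounds have different proofs. The upper bound uses forward and backward
martingales, in the spirit of Lyons and Zheng \cite{Lyons88}, and a change of
measure along a deterministic shift, as in the shift Harnack inequalities of
refs.~\cite{Wang14,Altschuler24}. A reference process between the forward and
backward dynamics also appears in ref.~\cite{Guo25}. The lower bound
differentiates an $L^p$ norm and applies a logarithmic Sobolev inequality,
following Gross \cite{Gross75} and Wu \cite{Wu00}. What makes the present bounds
sharp is one exact identity in each case, eqs.~(\ref{ida}) and (\ref{idb})
below.

We measure energies in units of $k_\mathrm{B}T_{\rm bath}=1/\beta$ and rescale
time so that the diffusion coefficient is one. The position
$x\in\mathbb{R}^d$ obeys
\begin{equation}
dx=-\nabla U(x-X(t))\,dt+\sqrt2\,dB,\qquad 0\le t\le T,
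\label{langevin}
\end{equation}
where $B$ is a standard Brownian motion. The protocol $X$ has a continuous
velocity $v=\dot X$. The potential $U$ is of class $C^2$, with Hessian matrix
$U''$, and $e^{-U}$ is integrable. We write $y=x-X$ and assume that $y(0)$ has
the equilibrium density $\nu\propto e^{-U}$. The work done on the particle and
the heat it receives are
\begin{equation}
W=-\int_0^T v\cdot\nabla U(y)\,dt,\qquad Q=\Delta U-W,
\end{equation}
with $\Delta U=U(y(T))-U(y(0))$. For real $\lambda$ we set
\begin{equation}
G(\lambda)=\ln\av{e^{\lambda W}},\qquad
w(\lambda)=\frac{G(\lambda)}{\lambda(1+\lambda)} .
\end{equation}
We shall see that $G$ is finite everywhere. It vanishes at $\lambda=0$ and, by
the Jarzynski equality, at $\lambda=-1$. Hence $w$ extends continuously to these
points, and $w(0)=\av W$. We use the abbreviations
\begin{equation}
\mu=\lambda(1+\lambda),\qquad\theta=1+2\lambda,
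\end{equation}
and we denote by $\av{\cdot}_\lambda$ the average with the normalized weight
$e^{\lambda W-G(\lambda)}$.

In a harmonic trap of stiffness $k$ the work is Gaussian, with mean $w_k$ and
variance $2w_k$ \cite{Imparato07,Speck05}. Thus $w(\lambda)=w_k$ for all
$\lambda$, where
\begin{equation}
w_k=\int_0^T\! h\cdot v\,dt,\quad
h(t)=\frac k2\int_0^T\! e^{-k|t-s|}v(s)\,ds .
\label{wk}
\end{equation}
As $k\to\infty$, $w_k$ tends to the Stokes work $w_\infty=\int_0^T|v|^2dt$.
Writing time arguments as subscripts where convenient, we have
\begin{equation}
h-\ddot h/k^2=v,\qquad \dot h_0=kh_0,\qquad \dot h_T=-kh_T .
\label{ode}
\end{equation}
An integration by parts then gives
\begin{equation}
w_k=\int_0^T\!\Big(|h|^2+\frac{|\dot h|^2}{k^2}\Big)dt
+\frac{|h_0|^2+|h_T|^2}{k}.
\label{norm}
\end{equation}
Let $E$ be the linear span of the velocities $v(t)$. The vectors $\dot h(t)$
also span $E$. Indeed they lie in $E$, and if $e\cdot\dot h\equiv0$ then
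eq.~(\ref{ode}) gives $e\cdot h\equiv0$ and $e\cdot v\equiv0$.

Our main result consists of the following statements, valid for every $d$, every
$T$, every protocol and every real $\lambda$.

\textit{a)} If $-K\le U''(y)\le K$ for all $y$, then
\begin{equation}
w(\lambda)\le w_K .
\label{upper}
\end{equation}
The value $K=\infty$ is allowed, and then $U$ is unrestricted.

\textit{b)} If $U''(y)\ge k>0$ for all $y$, then
\begin{equation}
w(\lambda)\ge w_k .
\label{lower}
\end{equation}
More generally, let $U=U_0+U_1$ with $C^2$ functions such that $U_0''\ge k_0>0$
and $\sup U_1-\inf U_1=b<\infty$. Then eq.~(\ref{lower}) holds with
$k=k_0e^{-b}$. This covers, for instance, the quartic double well.

\textit{Equality.} For $K<\infty$, equality holds in eq.~(\ref{upper}) at some
$\lambda$ if and only if $U''(y)e=Ke$ for all $y$ and all $e\in E$. For
$U''\ge k$, equality holds in eq.~(\ref{lower}) at some $\lambda$ if and only if
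$U''(y)e=ke$ for all $y$ and all $e\in E$.

The ``if'' parts are immediate, since the component of $y$ in $E$ then moves on
its own in a harmonic trap. For the rest we shall twice use the fact that, for
positive $f$ and $g$,
\begin{equation}
\av{f^\alpha g^{1-\alpha}}\le\av f^\alpha\av g^{1-\alpha}
\quad\text{if }0<\alpha<1,
\label{holder}
\end{equation}
while the inequality is reversed if $\alpha<0$ or $\alpha>1$. Both versions
follow from Jensen's inequality for the function $u^\alpha$.

\textit{Case a): the upper bound.} Take $h$ from eq.~(\ref{wk}) with stiffness
$K$, and set
\begin{equation}
\delta=-\dot h/K^2,\qquad z=X-\delta .
\end{equation}
Then $\dot z=h$ by eq.~(\ref{ode}). For $K=\infty$ we take $h=v$ and $\delta=0$,
and all terms containing $\delta$ are absent.

We compare three laws for the path $x$. The first, $P$, is that of
eq.~(\ref{langevin}). The second, $\hat P$, is the law of the time-reversed
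paths of the experiment with protocol $X(T-t)$, also started in equilibrium. The
third, $R$, is the law of $x=z+Y$, where $Y$ is the stationary process in the
trap at rest. This process does not explode, because $\nu$ is normalizable, and
it is reversible. Under $R$ we write $B$ and $\hat B$ for the Brownian motions
that drive $Y_t$ and $Y_{T-t}$. Define
\begin{align}
D_t&=\nabla U(Y_t)-\nabla U(Y_t-\delta_t),\\
a_t(s)&=U(Y_t)-U(Y_t-s\delta_t).
\end{align}

Under $P$ the drift of $Y=x-z$ exceeds its value under $R$ by $D-h$. Under
$\hat P$ the drift of the reversed path exceeds it by $D+h$. Both differences
are bounded, since $|D|\le K|\delta|$. Girsanov's theorem therefore gives
$dP/dR=e^A$ and $d\hat P/dR=e^{\hat A}$, with
\begin{equation}
A=a_0(1)+M-\tfrac12S,\qquad
\hat A=a_T(1)+\hat M-\tfrac12\hat S .
\end{equation}
Here
\begin{align}
M&=\frac1{\sqrt2}\int_0^T(D-h)_t\cdot dB_t,\nonumber\\
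\hat M&=\frac1{\sqrt2}\int_0^T(D+h)_{T-t}\cdot d\hat B_t
\end{align}
are It\^o integrals, with quadratic variations
\begin{equation}
S=\frac12\int_0^T\!|D-h|^2dt,\quad
\hat S=\frac12\int_0^T\!|D+h|^2dt .
\end{equation}

When $M$ and $\hat M$ are converted to Stratonovich form their correction terms
coincide, and $M-\hat M=\int D\circ dY-\int h\cdot\nabla U(Y)\,dt$. Moreover
$da_t(1)=D\circ dY+\dot\delta\cdot\nabla U(Y-\delta)\,dt$ and
$\hat S-S=2\int h\cdot D\,dt$. Since $\dot\delta+h=v$ and $Y-\delta=y$, we obtain
\begin{equation}
A-\hat A=W,
\label{crooks}
\end{equation}
which is the Crooks relation \cite{Crooks99}.

Let $\lambda\neq0,-\frac12,-1$, and introduce
\begin{align}
J&=a_0(\theta)+\theta M-\tfrac12\theta^2S,\nonumber\\
\hat J&=a_T(-\theta)-\theta\hat M-\tfrac12\theta^2\hat S .
\end{align}
Both $e^J$ and $e^{\hat J}$ have mean one under $R$. To see this, condition on
$Y_0$ or on $Y_T$, use the martingale property, and note that
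$\av{e^{a_t(s)}}_R=\int\nu(y-s\delta_t)\,dy=1$. The error formula of linear
interpolation gives
\begin{equation}
s\,a_t(1)-a_t(s)=\tfrac12s(s-1)\,\kappa_t(s),
\end{equation}
where $\kappa_t(s)=\delta_t\cdot U''\delta_t$, with $U''$ evaluated at some
point. In particular $\kappa_t(s)\le K|\delta_t|^2$.

Now put $\alpha=(1+\lambda)/\theta$, so that $1-\alpha=\lambda/\theta$. Direct
substitution shows that
\begin{align}
(1+\lambda)A&=\alpha J+\mu\,[\kappa_0(\theta)+S],\nonumber\\
-\lambda\hat A&=(1-\alpha)\hat J+\mu\,[\kappa_T(-\theta)+\hat S].
\end{align}
The two brackets carry the same coefficient $\mu$. The cross terms $h\cdot D$,
over which we have no sharp control, therefore cancel in their sum
\begin{equation}
\Sigma=\kappa_0(\theta)+\kappa_T(-\theta)
+\int_0^T\!\big(|h|^2+|D|^2\big)\,dt .
\end{equation}
By eq.~(\ref{crooks}), $e^{\lambda W}dP=e^{(1+\lambda)A-\lambda\hat A}dR$, and we
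arrive at the identity
\begin{equation}
\av{e^{\lambda W-\mu\Sigma}}=\av{e^{\alpha J+(1-\alpha)\hat J}}_R .
\label{ida}
\end{equation}

Since $\alpha(1-\alpha)=\mu/\theta^2$, eq.~(\ref{holder}) shows that the
right-hand side is at most one for $\mu>0$ and at least one for $\mu<0$. By
eqs.~(\ref{ode}) and (\ref{norm}) we also have $\Sigma\le w_K-\Xi$, where
\begin{equation}
\Xi=\int_0^T\!\big(K^2|\delta|^2-|D|^2\big)\,dt,\qquad0\le\Xi\le w_K .
\end{equation}
For either sign of $\mu$ it follows that
$\mu^{-1}\ln\av{e^{\lambda W+\mu\Xi}}\le w_K$. In particular $W$ has all
exponential moments, and
\begin{equation}
w(\lambda)+\mu^{-1}\ln\av{e^{\mu\Xi}}_\lambda\le w_K .
\label{upperrem}
\end{equation}
This extends by continuity to the three excluded values of $\lambda$, the second
term being $\av\Xi_\lambda$ when $\mu=0$. That term is nonnegative, which proves
eq.~(\ref{upper}).

Suppose that equality holds in eq.~(\ref{upper}). Then $\Xi=0$ almost surely.
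Since $\nu>0$, continuity gives
$|\nabla U(y)-\nabla U(y-\delta_t)|=K|\delta_t|$ for all $y$ and $t$. For
$\delta_t\ne0$ and $e=\delta_t/|\delta_t|$ this forces $|U''(y)e|=K$ for all
$y$. Thus the $C^1$ function $e\cdot\nabla U$ has a gradient of constant length
on all of $\mathbb{R}^d$. Such a function is affine \cite{Caffarelli10}, so
$n=U''e$ is a constant vector.

The matrix $K^2-(U'')^2$ is nonnegative and its quadratic form vanishes on $e$.
Hence $U''n=K^2e$, and the constant vector $u=Ke-n$ satisfies $U''u=-Ku$
everywhere. If $u$ were nonzero, $U$ would be concave along every line parallel
to $u$, and $e^{-U}$ would not be integrable. Therefore $U''e=Ke$. The vectors
$\delta_t$ span $E$, so the equality statement is proved in this case.

\textit{Case b): the lower bound.} We first assume in addition that $U$ is
smooth, with bounded derivatives of every order $\ge2$. Let $\chi(y,t)$ be the
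density of $y(t)$ weighted with $e^{\lambda W}$, the work being counted up to
time $t$, and write $\chi=\nu F$. By eq.~(\ref{crooks}),
\begin{equation}
F(y,t)=\big\langle e^{-(1+\lambda)\hat W}\big\rangle_y ,
\label{F}
\end{equation}
where $\hat W$ is the work in the reversed protocol $X(t-s)$, $0\le s\le t$, for
a particle started at distance $y$ from the trap center. By the Feynman-Kac
formula, $F(y,0)=1$ and
\begin{equation}
\partial_tF=LF+v\cdot\nabla F-(1+\lambda)(v\cdot\nabla U)F,
\label{pde}
\end{equation}
with $L=\nabla^2-\nabla U\cdot\nabla$. This is the equation for the work PDF of
ref.~\cite{Imparato07}, Laplace transformed and written in the moving frame.

The noise is additive and the drift has bounded derivatives. The derivatives of
$\hat W$ with respect to $y$ are therefore bounded by deterministic constants,
and by eq.~(\ref{F}) so are those of $\ln F$. Since $\nu$ has Gaussian decay,
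all differentiations under the integral sign and integrations by parts below are
legitimate.

The reference measures are now the tilted densities
\begin{equation}
\nu_q=e^{q\cdot y-\Lambda(q)}\nu,\qquad
\Lambda(q)=\ln\int e^{q\cdot y}\nu\,dy .
\end{equation}
Adding a linear term to $U$ does not affect the hypothesis of b). The theorems
of Bakry-\'Emery and Holley-Stroock \cite{BGL14} thus give, for every $q$ and
every smooth density $\rho$,
\begin{equation}
I(\rho|\nu_q)\equiv\int\rho\,\Big|\nabla\ln\frac\rho{\nu_q}\Big|^2dy
\ \ge\ 2k\int\rho\ln\frac\rho{\nu_q}\,dy .
\label{lsi}
\end{equation}
This implies the Poincar\'e inequality with constant $1/k$. Applied to linear
functions, the latter gives $\Lambda''(q)\le1/k$.

Let $\lambda\ne0,-1$ and $p=1/(1+\lambda)$, and take $h$ from eq.~(\ref{wk})
with stiffness $k$. Define
\begin{equation}
N(t)=\int F^p\,e^{-2\lambda h\cdot y}\,\nu\,dy .
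\end{equation}
Let $\rho$ be the integrand divided by $N$, let $m=\int y\rho\,dy$, and put
$g=p\nabla\ln F$. There are three contributions to $d\ln N/dt$.

The time dependence of $h$ gives $-2\lambda\dot h\cdot m$.

The last two terms of eq.~(\ref{pde}) combine into $v\cdot\nabla(F^p\nu)$,
because $p(1+\lambda)=1$. After an integration by parts they give
$2\lambda h\cdot v$.

Finally, since $1-1/p=-\lambda$, the term $LF$ gives
\begin{equation}
\int\!\rho\,g\cdot(\lambda g+2\lambda h)\,dy
=\lambda\int\!\rho\,|g+h|^2dy-\lambda|h|^2 .
\end{equation}
Here $g+h=\nabla\ln(\rho/\nu_q)$ with $q=-\theta h$. We thus obtain the identity
\begin{equation}
\frac1\lambda\frac{d\ln N}{dt}
=I(\rho|\nu_{-\theta h})-2\dot h\cdot m+2h\cdot v-|h|^2 .
\label{idb}
\end{equation}

The relative entropy of $\rho$ with respect to $\nu_{q+\dot h/k}$ is
nonnegative, which means that
\[
\int\rho\ln(\rho/\nu_q)\,dy\ge\dot h\cdot m/k-\Lambda(q+\dot h/k)+\Lambda(q).
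\]
Combining this with eq.~(\ref{lsi}) and Taylor's formula, we find
\begin{align}
I(\rho|\nu_q)-2\dot h\cdot m&\ge-2k\big[\Lambda(q+\dot h/k)-\Lambda(q)\big]
\nonumber\\
&=-2\dot h\cdot\nabla\Lambda(q)-|\dot h|^2/k^2+r,
\label{taylor}
\end{align}
where the remainder
\begin{equation}
r=\frac2k\int_0^1\!(1-\sigma)\,\dot h\cdot
\Big[\frac1k-\Lambda''\Big(q+\frac{\sigma\dot h}k\Big)\Big]\dot h\,d\sigma
\label{rem}
\end{equation}
is nonnegative.

Since $q=-\theta h$, the term containing $\nabla\Lambda$ is a total derivative.
Indeed, define
\begin{equation}
\ell_t(c)=\frac{\Lambda(-ch_t)}c
=-\int_0^1h_t\cdot\nabla\Lambda(-c\sigma h_t)\,d\sigma,
\end{equation}
the second expression serving also for $c=0$. Then
$\partial_t\ell_t(\theta)=-\dot h\cdot\nabla\Lambda(q)$, and
\begin{equation}
\ell_t'(c)=\int_0^1\!\sigma\,h_t\cdot\Lambda''(-c\sigma h_t)h_t\,d\sigma
\le\frac{|h_t|^2}{2k}.
\label{ell}
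\end{equation}

It remains to treat the two ends of the time interval. At $t=0$ we have
$\lambda^{-1}\ln N(0)=2\ell_0(\theta-1)$. At $t=T$ we apply eq.~(\ref{holder})
under $\nu$, with exponent $p$, to the functions $F$ and
$e^{-(\theta+1)h_T\cdot y}$. Note that $(1-p)(\theta+1)=2\lambda$, and that
$0<p<1$ exactly when $\lambda>0$. For either sign of $\lambda$, therefore,
\begin{equation}
\lambda^{-1}\ln N(T)\le w(\lambda)+2\ell_T(\theta+1).
\end{equation}
We now integrate eq.~(\ref{idb}) over time and use eqs.~(\ref{taylor}),
(\ref{wk}) and (\ref{norm}). The result is
\begin{align}
w(\lambda)\ge{}&w_k+\int_0^T\!r\,dt\nonumber\\
&+\Big[\frac{|h_0|^2}k-2\ell_0(\theta)+2\ell_0(\theta-1)\Big]\nonumber\\
&+\Big[\frac{|h_T|^2}k-2\ell_T(\theta+1)+2\ell_T(\theta)\Big].
\end{align}
Both brackets are nonnegative by eq.~(\ref{ell}). Hence
\begin{equation}
w(\lambda)\ge w_k+\int_0^Tr\,dt .
\label{lowerrem}
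\end{equation}

We next remove the smoothness assumption. Replace the convex function
$U_0-k_0|y|^2/2$ by its mollified Moreau envelopes. Normalize $U_1$ so that
$0\le U_1\le b$, and replace it by mollified cutoffs with values in $[0,b]$.
This gives potentials $U_n$ that satisfy the smoothness assumption and the
hypothesis of b) with the same $k$. They converge to $U$ locally uniformly,
together with their gradients, and they share a quadratic lower bound.

It follows that $\nu_n\to\nu$ in $L^1$, and that $\Lambda_n''\to\Lambda''$
locally uniformly. Drive all the processes with the same noise, from initial
points that agree with probability tending to one. Since $\nabla U$ is locally
Lipschitz and the limiting process does not explode, $W_n\to W$ in probability.
Equation (\ref{upper}) with $K=\infty$ bounds every exponential moment of $W_n$
uniformly in $n$, so $G_n(\lambda)\to G(\lambda)$. Thus eq.~(\ref{lowerrem})
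holds for $U$. By continuity it also holds at $\lambda=0,-1$, and
eq.~(\ref{lower}) is proved.

Suppose finally that $U''\ge k$ and that equality holds in eq.~(\ref{lower}).
Then $r\equiv0$. For $\dot h_t\neq0$ and $e=\dot h_t/|\dot h_t|$,
eq.~(\ref{rem}) and the Brascamp-Lieb variance inequality \cite{Brascamp76} give
\begin{equation}
\frac1k=e\cdot\Lambda''(q)e\le\int e\cdot(U'')^{-1}e\;\nu_q\,dy\le\frac1k .
\end{equation}
The quadratic form of the nonnegative matrix $1/k-(U'')^{-1}$ therefore vanishes
on $e$ for every $y$, i.e., $U''e=ke$. These vectors $e$ span $E$, and the proof
is complete.

We now draw some consequences for the work, assuming that $v\not\equiv0$ and
that both bounds apply. First, Markov's inequality applied to $e^{\lambda W}$
gives
\begin{align}
{\rm Prob}(W\ge u)&\le e^{-(u-w_K)^2/4w_K},& u&\ge w_K,\nonumber\\
{\rm Prob}(W\le u)&\le e^{-(u-w_k)^2/4w_k},& |u|&\le w_k,\\
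{\rm Prob}(W\le u)&\le e^{-(u-w_K)^2/4w_K},& u&\le-w_K.\nonumber
\end{align}
In each line the exponent is exactly that of the corresponding harmonic PDF. In
particular, the probability of extracting work is at most $e^{-w_k/4}$.

Second, for constant velocity $w_k=|v|^2[T-(1-e^{-kT})/k]$, so that
\begin{equation}
0\le|v|^2T-w(\lambda)\le|v|^2/k .
\end{equation}
The long-time parabola $\lambda(1+\lambda)|v|^2$ of ref.~\cite{Nemoto12} is thus
reached with an error in $w(\lambda)$ that is bounded uniformly in $\lambda$ and
$T$.

Third, consider all protocols that move the trap by a distance $\mathcal L$ in
the time $T$. Schmiedl and Seifert \cite{Schmiedl07} showed that the infimum of
$w_k$ over them is $\mathcal L^2/(T+2/k)$. Since our bounds hold protocol by
protocol, an anharmonic trap satisfies
\begin{equation}
\frac{\mathcal L^2}{T+2/k}\le\inf_Xw(\lambda)\le\frac{\mathcal L^2}{T+2/K}.
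\end{equation}

Fourth, the proof of eq.~(\ref{upper}) used only the inequality
$|U''e|\le K|e|$ for $e\in E$. For $n$ beads held in a common trap of curvature
at most $K$ in modulus, translation-invariant $C^2$ interactions drop out of
this condition. Hence $w(\lambda)\le nw_K$, however strong the interactions are.
If they are convex and the trap has curvature at least $k$, then also
$w(\lambda)\ge nw_k$.

The heat requires a separate argument, because $\Delta U$ is unbounded. Let
$k\le U''\le K$, choose the origin so that $\min U=U(0)=0$, and put
$V=\max_t|v|$ and $c=2VK/k$. In one dimension we may instead take $c=2V$ and
allow $K=\infty$. We claim that, for $|\lambda|<1$,
\begin{equation}
\left|\ln\av{e^{\lambda Q}}-G(-\lambda)\right|\le\ln C_\lambda,
\label{heat}
\end{equation}
where
\begin{equation}
C_\lambda=\frac{\int e^{-(1-|\lambda|)U+c|y|}\,dy}{\int e^{-U-c|y|}\,dy}.
\end{equation}
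This constant depends on the protocol only through $V$, and not at all on $T$.

To prove the claim, consider two trajectories with the same noise, started at
$y$ and $y'$. By convexity their distance is at most $e^{-kt}|y-y'|$. Their
works therefore differ by at most $V(K/k)|y-y'|$. In one dimension the distance
decreases at a rate equal to the difference of the forces, and the bound
improves to $V|y-y'|$. In both cases the bound is $c|y-y'|/2$, for the direct
and for the reversed protocol.

In the ensemble $\av{\cdot}_{-\lambda}$, the density of $y(0)$ is proportional
to $\nu(y)\langle e^{-\lambda W}\rangle_y$. By eq.~(\ref{F}), which needs no
smoothness assumption, the density of $y(T)$ is proportional to
$\nu(y)\langle e^{-(1-\lambda)\hat W}\rangle_y$. Since $|\lambda|$ and
$|1-\lambda|$ are less than 2, each density is $\nu$ times the exponential of a
$c$-Lipschitz function. Hence
$\langle e^{|\lambda|U}\rangle_{-\lambda}\le C_\lambda$ at both ends. As
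$U\ge0$, this gives
$\langle e^{\pm\lambda\Delta U}\rangle_{-\lambda}\le C_\lambda$. The product of
these two averages is at least one, so each of them is also at least
$1/C_\lambda$. Equation (\ref{heat}) now follows from
$\langle e^{\lambda Q}\rangle=e^{G(-\lambda)}
\langle e^{\lambda\Delta U}\rangle_{-\lambda}$.

Together with eqs.~(\ref{upper}) and (\ref{lower}), eq.~(\ref{heat}) yields
\begin{equation}
C_\lambda^{-1}e^{\lambda(\lambda-1)w_K}\le\av{e^{\lambda Q}}
\le C_\lambda e^{\lambda(\lambda-1)w_k}
\end{equation}
for $0\le\lambda<1$. For $-1<\lambda\le0$ the same holds with $k$ and $K$
interchanged. The choice $\lambda=1/2$ bounds the probability that the particle
absorbs heat, the event counted in ref.~\cite{Imparato07} as a transient
violation of the second law:
\begin{equation}
{\rm Prob}(Q\ge0)\le C_{1/2}\,e^{-w_k/4}.
\end{equation}
No constant independent of $T$ can exist for $|\lambda|\ge1$. Already in a
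one-dimensional harmonic trap at rest, $\langle e^{\lambda Q}\rangle$ tends at
long times to $(1-\lambda^2)^{-1/2}$, which diverges at $\lambda=\pm1$
\cite{Imparato07}.

To see the size of the bounds, we insert the parameters reported in
ref.~\cite{Imparato07}: a mobility of $5.76\times10^7$~s/kg, a relaxation time
of $0.026$~s, a speed of $1\,\mu$m/s and a temperature of $296.5$~K. The Stokes
power is then about $4.24/\beta$ per second. After $0.5$~s the harmonic value is
$w\simeq2.01$. If the curvature varied in any manner between one half and twice
its measured value, $w(\lambda)$ would remain between about $1.90$ and $2.07$
for all $\lambda$. No confining potential whatever could raise it above
$w_\infty\simeq2.12$, and the relative margin shrinks at longer times. Imparato
\textit{et al.}\ observed a slight broadening beyond $0.5$~s and attributed it
to low-frequency noise. The bounds support that reading, since they leave little
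room for the shape of the trap to enlarge the exponential moments of the work.

In summary, the Gaussian solution for a dragged harmonic trap is the extremal
case of two inequalities that hold for anharmonic traps at all times and for all
protocols, and it is the only such case. The inequalities concern generating
functions and tail probabilities, rather than the PDFs point by point. We have
not optimized the constant in the bound for the heat, and we have not treated
inertia or escape from a trap of finite depth.

\begin{thebibliography}{99}

\bibitem{Wang02} G.~M. Wang, E.~M. Sevick, E. Mittag, D.~J. Searles, and D.~J.
Evans, Phys. Rev. Lett. \textbf{89}, 050601 (2002).

\bibitem{Blickle06} V. Blickle, T. Speck, L. Helden, U. Seifert, and C.
Bechinger, Phys. Rev. Lett. \textbf{96}, 070603 (2006).

\bibitem{Mazonka99} O. Mazonka and C. Jarzynski, arXiv:cond-mat/9912121.

\bibitem{vanZon04} R. van Zon and E.~G.~D. Cohen, Phys. Rev. E \textbf{69},
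056121 (2004).

\bibitem{Imparato07} A. Imparato, L. Peliti, G. Pesce, G. Rusciano, and A.
Sasso, Phys. Rev. E \textbf{76}, 050101(R) (2007).

\bibitem{Speck05} T. Speck and U. Seifert, Eur. Phys. J. B \textbf{43}, 521
(2005).

\bibitem{Ryabov13} A. Ryabov, M. Dierl, P. Chvosta, M. Einax, and P. Maass, J.
Phys. A \textbf{46}, 075002 (2013).

\bibitem{Speck04} T. Speck and U. Seifert, Phys. Rev. E \textbf{70}, 066112
(2004).

\bibitem{Engel09} A. Engel, Phys. Rev. E \textbf{80}, 021120 (2009).

\bibitem{Baiesi06} M. Baiesi, T. Jacobs, C. Maes, and N.~S. Skantzos, Phys. Rev.
E \textbf{74}, 021111 (2006).

\bibitem{Nemoto12} T. Nemoto, Phys. Rev. E \textbf{85}, 061124 (2012);
arXiv:1205.1903.

\bibitem{Aurell11} E. Aurell, C. Mej\'{\i}a-Monasterio, and P.
Muratore-Ginanneschi, Phys. Rev. Lett. \textbf{106}, 250601 (2011).

\bibitem{Curvature26} \textit{Curvature-based upper bounds on excess entropy
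production rates under time-dependent protocols}, arXiv:2612.41948.

\bibitem{Guo25} W. Guo, M. Tao, and Y. Chen, arXiv:2502.04575.

\bibitem{Lyons88} T.~J. Lyons and W.~A. Zheng, Ast\'erisque \textbf{157--158},
249 (1988).

\bibitem{Wang14} F.-Y. Wang, Ann. Probab. \textbf{42}, 994 (2014).

\bibitem{Altschuler24} J.~M. Altschuler and S. Chewi, arXiv:2401.00071.

\bibitem{Gross75} L. Gross, Amer. J. Math. \textbf{97}, 1061 (1975).

\bibitem{Wu00} L. Wu, Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{36}, 435
(2000).

\bibitem{Crooks99} G.~E. Crooks, Phys. Rev. E \textbf{60}, 2721 (1999).

\bibitem{Caffarelli10} L.~A. Caffarelli and M.~G. Crandall, Comm. Partial
Differential Equations \textbf{35}, 391 (2010).

\bibitem{BGL14} D. Bakry, I. Gentil, and M. Ledoux, \textit{Analysis and
Geometry of Markov Diffusion Operators} (Springer, Cham, 2014), Chap.~5.

\bibitem{Brascamp76} H.~J. Brascamp and E.~H. Lieb, J. Funct. Anal.
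\textbf{22}, 366 (1976).

\bibitem{Schmiedl07} T. Schmiedl and U. Seifert, Phys. Rev. Lett. \textbf{98},
108301 (2007).

\end{thebibliography}

\end{document}
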